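\documentclass[a4paper,11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\vcsp}{\textsc{VCSP}}
\newcommand{\rec}{\textsc{Reconf}}
\newcommand{\barr}{\operatorname{bar}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\OO}{\mathcal{O}}
\newtheorem{fact}{Fact}

\begin{document}
\title{Short paths between good solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study reconfiguration for optimization problems whose objective is a sum of cost functions taken from a fixed finite language. One variable changes at a time, and the cost must stay below a threshold. We prove that, for every core language, the line between easy and hard optimization also separates easy from hard reconfiguration. On the polynomial side, any two solutions are joined by a sequence of polynomial length whose largest excess over the optimum is within a polylogarithmic factor of the best possible. On the NP-hard side, it is PSPACE-hard to approximate this excess within $N^{1-\varepsilon}$ on instances of size $N$, and sequences achieving this factor may need exponential length. Moreover, when all unary costs are available, we classify the exact problem as polynomial, NP-complete or PSPACE-complete. Finally, we give a polynomial-time $O(\log^2 N)$-approximation for the NP-complete cases of this classification.
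\end{abstract}

\section{Introduction}\label{sec:intro}

A new solution can seldom be put into effect all at once. Consider an operator who has assigned services to machines. She pays for each service according to the machine it runs on, and for each pair of communicating services according to where the two are placed. A new placement has been computed, but services can be migrated only one at a time. The old and the new placement may both be cheap while those in between are not. She therefore wants a schedule of migrations, possibly with detours, that is short and never exceeds her budget.

This is a \emph{reconfiguration} problem in the sense of Ito et al.~\cite{Ito11}. The solutions within the budget are the vertices of a \emph{reconfiguration graph}, two of them are adjacent if they differ in one variable, and we look for a path between two given vertices. Independent set reconfiguration under token addition and removal has this form, the budget being a lower bound on the number of tokens.

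Kami\'nski, Medvedev and Milani\v c~\cite{KMM} asked whether the complexity of reconfiguration is tied in a systematic way to that of the underlying problem, and to the length of reconfiguration sequences. The early examples suggested that problems in P have polynomial-time reconfiguration and short sequences, while NP-hard problems lead to PSPACE-completeness and exponentially long sequences. Neither half is true in general. Reconfiguration is PSPACE-complete for shortest paths~\cite{Bonsma13} and NP-complete for independent sets in bipartite graphs~\cite{LM19}, whereas for 3-colorings it is polynomial~\cite{CHJ11}.

Systematic answers have been sought by fixing a language of constraints. For Boolean relations, Gopalan et al.~\cite{GKMP09} proved a dichotomy between P and PSPACE-complete (see also~\cite{Schwerdtfeger14}), but its boundary is not the boundary of satisfiability. For larger domains, the published results cover special families of relations~\cite{Wrochna20,MSS24,Kimura25}. Another line of work concerns how well one can approximate the number of constraints, or of tokens, that can be maintained during reconfiguration~\cite{Ohsaka23,HO24,HO26,HOST26}. We are not aware of a classification for optimization problems.

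In this paper, we give one for \emph{finite-valued constraint satisfaction problems}, in which the objective is a sum of functions from a fixed language (Section~\ref{sec:model}). These include minimum cut, maximum cut, multiway cut, vertex cover and Max-$k$-SAT. Thapper and \v Zivn\'y~\cite{TZ16} showed that every such problem is either solved by linear programming or NP-hard. As in their theorem, we assume that the language is a \emph{core}, which means that no value is superfluous. We measure a sequence by its \emph{height}, the largest amount by which one of its solutions exceeds the optimum.

We show that the dichotomy for optimization is also a dichotomy for reconfiguration. For every NP-hard core, it is PSPACE-hard to approximate the least possible height within $N^{1-\varepsilon}$, where $N$ is the size of the instance, and sequences achieving this factor may need length $2^{N^{\Omega(1)}}$ (Section~\ref{sec:hard}). For every other core, there is always a sequence of polynomial length whose height is within a polylogarithmic factor of the least possible (Section~\ref{sec:positive}). The latter statement is the main new ingredient. Its proof replaces an arbitrarily long sequence by a short one, each member of which is assembled from logarithmically many members of the original, and then bounds the cost of such an assembly by linear programming duality.

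Finally, for languages that contain all unary costs we remove both the approximation and the need to search (Section~\ref{sec:cons}). The exact problem is in P if the objective is separable, NP-complete if it is submodular but not separable, and PSPACE-complete otherwise. In the submodular case, a sequence whose height is within a factor $O(\log^2N)$ of the least possible can be found in polynomial time. For general cores, we prove only that short, approximately optimal sequences exist.

\section{Reconfiguration under a cost threshold: the model}\label{sec:model}

Fix a finite set $D$ with $d\ge2$ elements. A \emph{language} $\Gamma$ is a finite set of \emph{cost functions} $\varphi\colon D^r\to\mathbb Z_{\ge0}$, possibly of different arities. An \emph{instance} consists of $n$ variables and a list of constraints, in which repetitions are allowed. A constraint is a function from $\Gamma$ applied to a tuple whose entries are variables or constants from $D$. The \emph{size} $N$ of the instance is the number of variables plus the number of constraints. The \emph{cost} $f(x)$ of an assignment $x\in D^n$ is the sum of the values of the constraints, and $\vcsp(\Gamma)$ is the problem of minimizing $f$. The \emph{excess} of $x$ is
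\[
e(x)=f(x)-\min f .
\]
All constants hidden in asymptotic notation may depend on $\Gamma$.

A \emph{reconfiguration sequence} is a list of assignments in which consecutive members differ in exactly one variable. Its \emph{length} is the number of moves, and its \emph{height} is the largest excess of a member. The \emph{barrier} $\barr(\alpha,\beta)$ is the least height of a sequence from $\alpha$ to $\beta$. We consider the following problem, which is in PSPACE by Savitch's theorem.
\medskip

\noindent$\rec(\Gamma)$: Given an instance, assignments $\alpha,\beta$ and an integer $K$, determine if there is a sequence from $\alpha$ to $\beta$ all of whose members have cost at most~$K$.
\medskip

A relation $R\subseteq D^k$ is \emph{definable} if there is an instance with $k$ distinguished variables such that $R$ is the set of restrictions of the optimal assignments to these variables. We call $\Gamma$ a \emph{core} if $\{a\}$ is definable for every $a\in D$. This holds, for example, if for every $a$ the language has a unary function that is minimized only at $a$. For optimization, nothing is lost by considering only cores: every finite-valued constraint problem is trivial or polynomially equivalent to $\vcsp(\Gamma)$ for a core $\Gamma$~\cite{HKP14,TZ16}. For reconfiguration this is a real hypothesis, since a value that no optimal solution needs may still matter on the way.

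An operation $g\colon D^k\to D$ is applied to $k$ assignments variable by variable. A $k$-ary \emph{fractional polymorphism} of $\Gamma$ is a probability distribution on such operations that satisfies
\[
\mathbb E_g\, f\bigl(g(x^1,\ldots,x^k)\bigr)\le\frac1k\sum_{i=1}^k f(x^i)
\]
for every instance and all assignments $x^1,\ldots,x^k$. The same inequality then holds for $e$. The distribution is \emph{symmetric} if every operation of positive probability is invariant under permuting its arguments.

The \emph{basic linear program} of an instance chooses, for every constraint, a distribution on the assignments to its variables. These distributions must agree on the marginal of each variable, and the sum of the expected costs is minimized. We use the following theorem, applied to the finite language obtained from $\Gamma$ by substituting constants and identifying arguments.

\begin{theorem}[Thapper, \v Zivn\'y~\cite{TZ16}; Kolmogorov, Thapper, \v Zivn\'y~\cite{KTZ15}]\label{thm:TZ}
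For every core $\Gamma$, one of the following holds.
\begin{enumerate}
\item[(i)] $\Gamma$ has symmetric fractional polymorphisms of all arities $k\ge2$, and the value of the basic linear program of every instance is $\min f$. In particular, $\vcsp(\Gamma)$ is in P.
\item[(ii)] The relation $\{(a,b),(b,a)\}$ is definable for some $a\ne b$, and $\vcsp(\Gamma)$ is NP-hard.
\end{enumerate}
\end{theorem}

We call a core \emph{easy} in case (i) and \emph{hard} in case (ii). The two cases exclude each other, because a binary symmetric fractional polymorphism would turn $(a,b)$ and $(b,a)$ into a pair of equal values while preserving optimality. We will need the statement about linear programming in its dual form.

\begin{fact}\label{fct:dual}
Let $\Gamma$ be easy. For every instance, one can compute in polynomial time a nonnegative function $e_c$ of the variables of each constraint $c$, such that $e=\sum_c e_c$. Each $e_c$ differs from the cost of $c$ by a sum of unary functions and a constant.
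\end{fact}

Indeed, discard the constraints without variables, and let $f_c$ be the cost of $c$. An optimal dual solution consists of unary functions $u_{c,v}$, one for each variable $v$ of each constraint $c$. They satisfy $\sum_v u_{c,v}(x_v)\le f_c(x)$ for all $x$. For each $v$ the function $\sum_c u_{c,v}$ is a constant, and these constants add up to $\min f$. We take $e_c(x)=f_c(x)-\sum_v u_{c,v}(x_v)$.

\section{Hardness of reconfiguration}\label{sec:hard}

Throughout this section $\Gamma$ is a hard core, and $a,b$ are as in Theorem~\ref{thm:TZ}(ii). We read $a$ as false and $b$ as true.

\subsection{A gadget for clauses}

If several instances can be made optimal simultaneously, then the optimal assignments of their sum are exactly those that are optimal for each of them. Hence a satisfiable conjunction of definable relations is definable, and so is any projection of it.

\begin{lemma}\label{lem:clause}
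For every clause with three literals, the set of triples in $\{a,b\}^3$ that satisfy it is definable.
\end{lemma}
\begin{proof}
Take an instance defining $\{(a,b),(b,a)\}$, and let $h(x,y)$ be its least excess when the distinguished variables have values $x$ and $y$. Thus $h(a,b)=h(b,a)=0$, and $h$ is positive elsewhere. For variables $x_1,x_2,x_3,\bar x_1,\bar x_2,\bar x_3$, consider the sum
\[
W\sum_i h(x_i,\bar x_i)+\sum_{i<j}\bigl(h(x_i,x_j)+h(\bar x_i,\bar x_j)\bigr).
\]
If $W$ is a large enough integer, then $\{x_i,\bar x_i\}=\{a,b\}$ for all $i$ in every optimal assignment. Under this condition, the second sum equals $h(a,a)+h(b,b)$ times the number of pairs $i<j$ with $x_i=x_j$. Therefore the not-all-equal relation $\mathrm{NAE}$ on $\{a,b\}^3$ is definable.

Now $x\vee y\vee z$ holds if and only if there is a $w$ with $\mathrm{NAE}(x,y,w)$ and $\mathrm{NAE}(\neg w,z,a)$. Negation is definable by assumption, so the lemma follows.
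\qed
\end{proof}

We fix such an instance, called a \emph{gadget}, for each of the eight sign patterns. Let $C$ be an upper bound on the excess of any assignment of any gadget. For every satisfying triple we also fix one optimal assignment of the gadget that extends it, and call it \emph{standard}.

\subsection{PSPACE-hardness and instances with long sequences}

We reduce from reconfiguration of satisfying assignments of a 3-CNF formula, where one variable is flipped at a time. Gopalan et al.~\cite{GKMP09} proved that this problem is PSPACE-complete. They also constructed, for even $k$, formulas with $k$ variables and $O(k^2)$ clauses that have two satisfying assignments at a finite distance greater than $2^{k/2}$. We may assume that each clause has exactly three literals, possibly repeated, and that no clause contains a variable together with its negation.

We also need expanders. There is a constant $\Delta$ such that, for every perfect square $M$, one can construct in polynomial time a $\Delta$-regular multigraph on $\{1,\ldots,M\}$ whose nontrivial eigenvalues have absolute value at most $\Delta/4$. A fixed power of the Margulis graph will do~\cite{HLW06}. By the expander mixing lemma, if a set has at least $M/2$ vertices, then all but at most $M/8$ vertices have a neighbor in it. Expanders were used for gap-preserving reductions between reconfiguration problems by Ohsaka~\cite{Ohsaka23}.

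Let $\psi$ be a formula with $s$ variables and clauses in total, and let $\sigma,\tau$ be satisfying assignments. For every variable $v$ of $\psi$ we create $M$ \emph{copies} $v^1,\ldots,v^M$. For every clause, say on the variables $u,v,w$, and every walk $i,j,k$ of length two in the expander, we place the gadget of this clause on $u^i,v^j,w^k$, with new auxiliary variables. The resulting instance has size $N=O(sM)$.

A satisfying assignment of $\psi$ \emph{lifts} to the instance: every copy takes the value of its variable, and every gadget takes its standard assignment. Let $\alpha$ and $\beta$ be the lifts of $\sigma$ and $\tau$. They are optimal for every gadget. Hence they are optimal, and the excess of any assignment is the sum of its excesses in the gadgets.

The idea of the reduction is that a gadget may be far from optimal while one of its variables is being changed, and we have no control over this. Since copies are changed one at a time, however, only a few gadgets are disturbed at any moment. Violating a clause disturbs many. We first prove that the reduction is complete. Let $B=3C\Delta^2s$.

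\begin{lemma}\label{lem:complete}
If $\sigma$ can be reconfigured into $\tau$, then $\barr(\alpha,\beta)\le B$.
\end{lemma}
\begin{proof}
It suffices to simulate one flip of a variable $v$. Every clause is satisfied before and after the flip, so it contains a true literal of a variable other than $v$. Hence every gadget receives a satisfying triple, whatever values in $\{a,b\}$ the copies of $v$ have.

We treat the copies of $v$ one after another. After changing a copy, we move the gadgets that contain it to their new standard assignments, one auxiliary variable at a time. A copy lies in at most $3\Delta^2s$ gadgets, and all other gadgets remain optimal. Thus the excess never exceeds $B$.
\qed
\end{proof}

We now prove that the reduction is sound.

\begin{lemma}\label{lem:sound}
If a sequence from $\alpha$ to $\beta$ has length $L$ and height less than $M/4$, then $\sigma$ can be reconfigured into $\tau$ with at most $L$ flips.
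\end{lemma}
\begin{proof}
Decode an assignment of the instance by declaring $v$ true if at least half of its copies have value $b$. This decodes $\alpha$ and $\beta$ to $\sigma$ and $\tau$, and one move changes the decoded value of at most one variable.

Suppose that a decoded assignment violates a clause. For $t=1,2,3$, let $A_t$ be the set of indices $i$ such that the $i$th copy of the variable of the $t$th literal does not have the value that makes this literal true. Each $A_t$ has at least $M/2$ elements. So at least $M/2-2\cdot M/8=M/4$ vertices of $A_2$ have a neighbor in $A_1$ and a neighbor in $A_3$. Each of them is the middle of a walk whose gadget is not optimal. Since costs are integers, the excess is at least $M/4$, a contradiction.
\qed
\end{proof}

Combining the two lemmas gives the following theorem.

\begin{theorem}\label{thm:hard}
Let $\Gamma$ be a hard core and let $0<\varepsilon<1$. Then $\rec(\Gamma)$ is PSPACE-complete. Moreover:
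\begin{enumerate}
\item Given optimal assignments $\alpha,\beta$ and an integer $B\ge1$, it is PSPACE-hard to distinguish $\barr(\alpha,\beta)\le B$ from $\barr(\alpha,\beta)>N^{1-\varepsilon}B$.
\item For some $\delta>0$, there are arbitrarily large instances with optimal assignments $\alpha,\beta$ such that every sequence from $\alpha$ to $\beta$ of height at most $N^{1-\varepsilon}\barr(\alpha,\beta)$ has length at least $2^{N^\delta}$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $N=O(sM)$ and $B=O(s)$. Therefore $N^{1-\varepsilon}B<M/4$ once $M^\varepsilon$ exceeds a large enough multiple of $s^2$, and we can choose such an $M$ polynomial in $s$. Lemmas~\ref{lem:complete} and~\ref{lem:sound} give the first statement. With $K=f(\alpha)+B$, they also give the hardness of $\rec(\Gamma)$. For the second statement, apply the construction to the formulas with distance greater than $2^{k/2}$. Then $N$ is polynomial in $k$.
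\qed
\end{proof}

The factor $N^{1-\varepsilon}$ is essentially the largest possible, since every sequence has height $O(N)$.

\section{Positive results for easy languages}\label{sec:positive}

Throughout this section $\Gamma$ is an easy core. Let $\OO$ be the set of all operations that have positive probability in some fractional polymorphism of $\Gamma$. We say that a set of assignments \emph{generates} $z$ if $z$ is obtained by applying an operation from $\OO$ to members of the set.

\subsection{The cost of generated assignments}

We begin with a standard observation.

\begin{lemma}\label{lem:clone}
The set $\OO$ contains all projections and is closed under composition. For every $k$, some fractional polymorphism gives positive probability to all $k$-ary members of $\OO$.
\end{lemma}
\begin{proof}
A uniformly random $k$-ary projection is a fractional polymorphism. Next, draw $g$ from a $k$-ary fractional polymorphism and, independently, draw $h_1,\ldots,h_k$ from fractional polymorphisms of a common arity. Applying the defining inequality twice shows that the distribution of $g(h_1,\ldots,h_k)$ is again a fractional polymorphism. For the last claim, take one fractional polymorphism for each of the finitely many $k$-ary members of $\OO$, and average them.
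\qed
\end{proof}

The next lemma provides a \emph{near-unanimity} operation. The averaging argument is related to one used by Dalmau, Krokhin and Manokaran~\cite{DKM18} in their study of approximability.

\begin{lemma}\label{lem:nu}
For some $m\ge3$, there is an $m$-ary operation $\nu\in\OO$ that returns $a$ whenever at least $m-1$ of its arguments equal $a$.
\end{lemma}
\begin{proof}
For each $a\in D$, fix an instance that defines $\{a\}$. Let $R$ be an upper bound on the excess of all assignments of these $d$ instances. Choose $m>d^2R$ with $m\ge3$, and draw $g$ from a symmetric fractional polymorphism of arity $m$.

Let $a,w\in D$. In the instance for $a$, let $x$ be an optimal assignment, and let $y$ be any assignment in which the distinguished variable has value $w$. The expected excess of $g(y,x,\ldots,x)$ is at most $R/m$. If $g(w,a,\ldots,a)\ne a$, then this assignment is not optimal, so its excess is at least $1$. Hence $g(w,a,\ldots,a)\neq a$ with probability at most $R/m$. By the union bound, some $g$ of positive probability satisfies $g(w,a,\ldots,a)=a$ for all $a$ and $w$. As $g$ is symmetric, we may take $\nu=g$.
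\qed
\end{proof}

One application of a fixed operation from $\OO$ increases the excess by at most a constant factor. We are going to nest logarithmically many applications, so this bound would lose a polynomial factor. The following lemma shows that only the number of generators matters, and not the depth of nesting. Let $r$ be the largest arity in $\Gamma$, and let $\kappa=d^r$.

\begin{lemma}\label{lem:generated}
If $z$ is generated by $k$ assignments of excess at most $B$, then $e(z)=O(k^\kappa)\cdot B$.
\end{lemma}
\begin{proof}
Let $z=g(x^1,\ldots,x^k)$ with $g\in\OO$. Fix a fractional polymorphism of arity $\kappa$ in which every $\kappa$-ary member of $\OO$ has probability at least $\eta>0$. The number $\eta$ depends only on $\Gamma$. Draw an operation $h$ from this distribution, draw $i_1,\ldots,i_\kappa$ uniformly and independently from $\{1,\ldots,k\}$, and put
\[
Y=h(x^{i_1},\ldots,x^{i_\kappa}).
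\]
Then $\mathbb E\,e(Y)\le B$.

Consider a constraint $c$. The restrictions of $x^1,\ldots,x^k$ to its variables take at most $\kappa$ different values. Choose indices $j_1,\ldots,j_\kappa$ that represent all of these values. By identifying the arguments of $g$ whose restrictions are equal, and adding unused arguments if necessary, we obtain a $\kappa$-ary operation $h_c$ such that $h_c(x^{j_1},\ldots,x^{j_\kappa})$ agrees with $z$ on the variables of $c$. By Lemma~\ref{lem:clone}, $h_c\in\OO$. Therefore $Y$ agrees with $z$ on the variables of $c$ with probability at least $\eta k^{-\kappa}$.

The functions $e_c$ of Fact~\ref{fct:dual} are nonnegative, so
\[
\eta k^{-\kappa}e(z)=\sum_c\eta k^{-\kappa}e_c(z)\le\sum_c\mathbb E\,e_c(Y)=\mathbb E\,e(Y)\le B.
\]
This proves the lemma.
\qed
\end{proof}

\subsection{Shortening a sequence}

Fix assignments $\alpha,\beta$ and a sequence between them of height $\barr(\alpha,\beta)$. It may be exponentially long. We call its members \emph{original}.

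A \emph{walk} is a list of assignments in which consecutive members differ in at most one variable. Its \emph{support} is the set of variables that are not constant along it. A walk has \emph{rank at most $k$} if there is a set $Z$ of at most $k$ original assignments such that each member of the walk is generated by $Z$ together with one further original assignment. The further assignment may depend on the member. In particular, the original sequence has rank $0$.

Our plan is to cut a walk into a bounded number of walks with smaller supports. However long a walk is, the pigeonhole principle lets us cross it in a bounded number of jumps, each between members that agree on a fixed fraction of the support. The operation $\nu$ then fills in each jump without touching the variables on which its ends agree. The ternary operations used for this are the classical J\'onsson terms of a near-unanimity operation~\cite{Mitschke78}.

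\begin{lemma}\label{lem:split}
Consider a walk of rank at most $k$ whose support has size $u\ge2$. Its ends are joined by a concatenation of at most $2dm$ walks, each of rank at most $k+2$ and with support of size at most $(1-d^{-2})u$.
\end{lemma}
\begin{proof}
Let the walk be $y^0,\ldots,y^T$, let $U$ be its support, and let $Z$ witness its rank. Define a graph on $\{0,\ldots,T\}$ in which $s$ and $t$ are adjacent if $y^s$ and $y^t$ agree on at least $u/d^2$ variables of $U$. Consecutive members agree on at least $u-1\ge u/d^2$ variables of $U$, so the graph is connected.

Take any $d+1$ members of the walk. Every variable of $U$ has the same value in two of them. There are $\binom{d+1}2\le d^2$ pairs, so some pair agrees on at least $u/d^2$ variables of $U$. Thus the graph has no independent set of size $d+1$. Every other vertex of a shortest path forms an independent set, so a shortest path from $0$ to $T$ has fewer than $2d$ edges.

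Consider one edge of this path, and let $x$ and $y$ be the corresponding members of the walk. They agree outside $U$, so they differ in at most $(1-d^{-2})u$ variables. Let $x=w^0,\ldots,w^q=y$ be the part of the walk between them, reversed if necessary. For $1\le i\le m$, define
\[
J_i(w)=\nu(\underbrace{y,\ldots,y}_{i-1},\,w,\,\underbrace{x,\ldots,x}_{m-i}).
\]
Since $\nu$ acts on each variable separately, $J_i(w^0),\ldots,J_i(w^q)$ is a walk. We have
\[
J_1(x)=x,\qquad J_i(y)=J_{i+1}(x)\quad(1\le i<m),\qquad J_m(y)=y,
\]
so these $m$ walks together lead from $x$ to $y$.

If $x_v=y_v$, then $J_i(w)_v=x_v$ for every $w$, by the choice of $\nu$. Hence each of the $m$ walks has support of size at most $(1-d^{-2})u$. Finally, add to $Z$ the further original assignments needed to generate $x$ and $y$. By Lemma~\ref{lem:clone}, every $J_i(w^t)$ is generated by the enlarged set together with the further original assignment needed for $w^t$. So the rank is at most $k+2$.
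\qed
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:short}
Let $\Gamma$ be an easy core. In every instance with $n\ge2$ variables, any two assignments $\alpha$ and $\beta$ are joined by a sequence of length $n^{O(1)}$ and height $O(\log^\kappa n)\cdot\barr(\alpha,\beta)$.
\end{theorem}
\begin{proof}
Start with the original sequence. In each round, apply Lemma~\ref{lem:split} to every current walk whose support has at least two variables. After $\ell=\lceil d^2\ln n\rceil$ rounds, all supports have size at most one, because $(1-d^{-2})^\ell n\le1$. We then have at most $(2dm)^\ell=n^{O(1)}$ walks, each of rank at most $2\ell$.

The ends of each walk differ in at most one variable. Listing these ends and deleting immediate repetitions therefore gives a sequence from $\alpha$ to $\beta$ of length $n^{O(1)}$. Each member is generated by at most $2\ell+1$ original assignments, and Lemma~\ref{lem:generated} bounds its excess.
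\qed
\end{proof}

The bounds do not depend on the number of constraints. Together with Theorems~\ref{thm:TZ} and~\ref{thm:hard}, this gives the announced correspondence.

\begin{corollary}\label{cor:main}
For a core $\Gamma$, the following are equivalent.
\begin{enumerate}
\item The basic linear program solves $\vcsp(\Gamma)$.
\item Any two assignments of any instance are joined by a sequence of polynomial length whose height is within a polylogarithmic factor of their barrier.
\item For some $\varepsilon>0$, the same holds with the factor $O(N^{1-\varepsilon})$.
\end{enumerate}
If these conditions hold, then $\vcsp(\Gamma)$ is in P, and the problem of distinguishing $\barr(\alpha,\beta)\le B$ from $\barr(\alpha,\beta)>C'\log^\kappa n\cdot B$ is in NP for a suitable constant $C'$. Otherwise $\vcsp(\Gamma)$ is NP-hard and this problem is PSPACE-hard.
\end{corollary}
\begin{proof}
By~\cite{KTZ15}, the first condition holds exactly when $\Gamma$ has symmetric fractional polymorphisms of all arities, that is, when $\Gamma$ is easy. Theorem~\ref{thm:short} then gives the second condition, which implies the third. If $\Gamma$ is hard, then Theorem~\ref{thm:hard}, applied with $\varepsilon/2$, contradicts the third condition and gives the PSPACE-hardness. If $\Gamma$ is easy, then the sequence of Theorem~\ref{thm:short} is a certificate. Its height can be checked, since $\min f$ is computable in polynomial time.
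\qed
\end{proof}

Theorem~\ref{thm:short} applies, for instance, to all cores consisting of bisubmodular functions, of $k$-submodular functions, or of functions that are submodular on a finite lattice, distributive or not~\cite{KTZ15}.

\section{Conservative languages}\label{sec:cons}

A language is \emph{conservative} if it contains every function $D\to\{0,1\}$. Such a language is a core. By repeating constraints, it expresses every integer-valued unary function up to an additive constant. In this section we classify the exact problem $\rec(\Gamma)$ for these languages, and then turn to approximation in polynomial time.

Given a total order on $D$, we write $x\wedge y$ and $x\vee y$ for the componentwise minimum and maximum. A function $\varphi$ is \emph{submodular} if $\varphi(x\wedge y)+\varphi(x\vee y)\le\varphi(x)+\varphi(y)$ for all $x,y$. It is \emph{separable} if it is a sum of unary functions. A \emph{section} of $\varphi$ is a binary function obtained by fixing all but two arguments, the two being taken in either order. A function is submodular if and only if each of its sections $\chi$ satisfies
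\begin{equation}\label{eq:minor}
\chi(a,p)+\chi(b,q)\le\chi(a,q)+\chi(b,p)
\end{equation}
whenever $a<b$ and $p<q$~\cite{Topkis78}. It is separable if and only if equality always holds. The following description of the easy conservative languages is known~\cite{KZ13,TZ16}; we include a short proof.

\begin{lemma}\label{lem:order}
A conservative language is easy if and only if all its functions are submodular with respect to one total order on $D$.
\end{lemma}
\begin{proof}
If there is such an order, then choosing $\wedge$ or $\vee$ with equal probability is a binary symmetric fractional polymorphism, so the language is not hard.

Conversely, draw $g$ from a binary symmetric fractional polymorphism. The unary functions force $g(a,a)=a$, and for $a\ne b$ they force $g(a,b)$ to be $a$ or $b$, each with probability $1/2$. Let $\chi$ be a section such that \eqref{eq:minor} holds strictly for some $a\neq b$ and $p\ne q$. The pair $(g(a,b),g(p,q))$ takes the values $(a,p)$ and $(b,q)$ with equal probability, and likewise $(a,q)$ and $(b,p)$. Its expected cost is at most half of the left side of \eqref{eq:minor}. Hence it is always $(a,p)$ or $(b,q)$.

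Fix one $g$ of positive probability, and write $a\prec b$ if $a\neq b$ and $g(a,b)=a$. By the previous paragraph, with $p$ and $q$ exchanged, \eqref{eq:minor} holds whenever $a\prec b$ and $p\prec q$. In other words, each function $w\mapsto\chi(w,p)-\chi(w,q)$ with $p\prec q$ is nondecreasing along $\prec$. Order $D$ by the sum of all these functions, breaking ties arbitrarily. If this order disagrees with $\prec$ on a pair of values, then all the functions in the sum are constant on that pair. So \eqref{eq:minor} is an equality whenever this pair occurs in either argument. Therefore \eqref{eq:minor} holds for the new order as well.
\qed
\end{proof}

When such an order exists, we identify $D$ with $\{0,\ldots,d-1\}$. The cost function $f$ of every instance is then submodular.

\subsection{The exact problem}

We first show that, for submodular costs, sequences can be shortened without any loss in height. The uncrossing step in the proof follows Bienstock and Seymour's proof of monotonicity in graph searching~\cite{BS91}. For independent sets in bipartite graphs, a polynomial bound was proved by Lokshtanov and Mouawad~\cite{LM19}.

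\begin{lemma}\label{lem:exact}
Let $f$ be submodular. If $\alpha$ and $\beta$ are joined by a sequence of assignments of cost at most $K$, then they are joined by such a sequence of length $O(n^2N)$.
\end{lemma}
\begin{proof}
Let $F(x)=nd\,f(x)+\sum_v x_v$. This function is submodular, and it takes different values on distinct comparable assignments. Moreover, $f(x)\le K$ if and only if $F(x)\le K'$, where $K'=nd(K+1)-1$. Let $\mathcal C$ be the component of the reconfiguration graph that contains $\alpha$ and $\beta$.

We claim that if $x,y\in\mathcal C$ are distinct and $F(y)\le F(x)$, then at most $nd$ moves inside $\mathcal C$ lead from $x$ to an assignment with a smaller value of $F$. This suffices. Indeed, $F$ takes $O(nN)$ values, so by repeating the claim we get from both $\alpha$ and $\beta$ to the unique minimizer of $F$ on $\mathcal C$ in $O(n^2N)$ moves.

To prove the claim, take a sequence $x=\gamma^0,\ldots,\gamma^L=y$ in $\mathcal C$. For every $t$,
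\begin{equation}\label{eq:cones}
F(\gamma^t\vee x)+F(\gamma^t\wedge x)\le F(\gamma^t)+F(x).
\end{equation}
For $t=L$, the right side is at most $2F(x)$. The two assignments on the left are comparable with $x$ and are not both equal to $x$, so one of them has a value below $F(x)$. Let $T$ be the first index at which this happens. By symmetry, assume that $F(\gamma^T\vee x)<F(x)$. For $t<T$ we have $F(\gamma^t\wedge x)\ge F(x)$, so \eqref{eq:cones} gives $F(\gamma^t\vee x)\le K'$.

Thus the assignments $y^t=\gamma^t\vee x$, for $0\le t\le T$, have the following properties:
\begin{enumerate}
\item $y^0=x$ and $F(y^T)<F(x)$;
\item $y^t\ge x$ and $F(y^t)\le K'$ for all $t$;
\item $y^{t+1}$ is larger than $y^t$ in at most one variable.
\end{enumerate}
Among all lists $y^0,\ldots,y^T$ with these properties, choose one that minimizes $\sum_tF(y^t)$. Suppose that $y^t\not\le y^{t+1}$ for some $t$. Then $t\ge1$, and $F(y^t\wedge y^{t+1})\ne F(y^t)$.

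If $F(y^t\wedge y^{t+1})<F(y^t)$, replace $y^t$ by $y^t\wedge y^{t+1}$. Otherwise submodularity gives $F(y^t\vee y^{t+1})<F(y^{t+1})$, and we replace $y^{t+1}$ by $y^t\vee y^{t+1}$. Either replacement preserves the three properties and lowers the sum, a contradiction.

Hence $y^0\le\cdots\le y^T$, and consecutive members differ in at most one variable. After deleting repetitions, at most $nd$ moves remain.
\qed
\end{proof}

Lokshtanov and Mouawad~\cite{LM19} also proved that token addition and removal is NP-complete in bipartite graphs. In this problem we are given two independent sets and an integer $k$, and we ask whether one set can be transformed into the other by adding or removing one vertex at a time, through independent sets of size at least $k$. It embeds into every conservative language that is not separable.

\begin{lemma}\label{lem:nphard}
If $\Gamma$ is conservative and contains a function that is not separable, then $\rec(\Gamma)$ is NP-hard.
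\end{lemma}
\begin{proof}
Some section $\chi$ satisfies \eqref{eq:minor} strictly for some $a\ne b$ and $p\ne q$. Identify $a,b$ with $0,1$ in the first argument, and $p,q$ with $0,1$ in the second. On these values, $\chi(x,y)$ equals $\lambda x(1-y)$ plus integer-valued unary terms, where $\lambda\ge1$. We can cancel the unary terms up to an additive constant.

Let a bipartite graph with $n$ vertices and sides $P,Q$ be given. We encode a vertex set $I$ by variables $x_u$ for $u\in P$ and $y_w$ for $w\in Q$, where $x_u=1$ means $u\in I$ and $y_w=0$ means $w\in I$. We build an instance whose cost on such encodings is, up to a known constant,
\[
n-|I|+(n+1)\lambda\sum_{uw\in E}x_u(1-y_w).
\]
Polynomially many unary constraints make every assignment that uses another value more expensive than all encodings. The assignments for which the displayed cost is at most $n-k$ are then exactly the independent sets of size at least $k$, and a move adds or removes one vertex.
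\qed
\end{proof}

We therefore have the following trichotomy.

\begin{theorem}\label{thm:tri}
Let $\Gamma$ be conservative. Then $\rec(\Gamma)$ is
\begin{enumerate}
\item in P, if every function in $\Gamma$ is separable;
\item NP-complete, if some function in $\Gamma$ is not separable but all are submodular with respect to one total order on $D$;
\item PSPACE-complete otherwise.
\end{enumerate}
The components of the reconfiguration graphs have polynomial diameter in the first two cases, and can have diameter $2^{N^{\Omega(1)}}$ in the third.
\end{theorem}
\begin{proof}
If $f$ is separable, change each variable directly from its value in $\alpha$ to its value in $\beta$, starting with the changes that lower the cost. The cost never exceeds $\max(f(\alpha),f(\beta))$, which settles the first case. The second case follows from Lemmas~\ref{lem:exact} and~\ref{lem:nphard}. The third follows from Lemma~\ref{lem:order} and Theorem~\ref{thm:hard}.
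\qed
\end{proof}

For example, minimum $s$-$t$ cut falls into the second case. Maximum cut, vertex cover, and multiway cut with three terminals fall into the third. In each example we allow unary costs.

\subsection{Approximating the barrier in polynomial time}

We now show that, for conservative languages, easy optimization also gives an algorithm. We replace the excess by a directed cut function, using a construction of Devanur et al.~\cite{Devanur13} on each constraint. We then apply the recursive scheme that Leighton and Rao~\cite{LR99} used for cutwidth. We need their algorithm for balanced cuts: there is a constant $\rho>0$ such that, in a digraph with $u\geq 2$ nodes and nonnegative arc weights, one can find in polynomial time a set of between $\rho u$ and $(1-\rho)u$ nodes whose outgoing weight is $O(\log u)$ times the least outgoing weight of a set of between $u/3$ and $2u/3$ nodes.

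Let $\Gamma$ be conservative and easy. We identify an assignment $x$ with the set of \emph{bits} $(v,i)$ such that $1\le i\le x_v$. We add two more nodes: $\top$, which belongs to every assignment, and $\bot$, which belongs to none. The operations $\wedge$ and $\vee$ become intersection and union.

The functions $e_c$ of Fact~\ref{fct:dual} are nonnegative and submodular. The \emph{nodes of $c$} are $\top$, $\bot$ and the bits of the variables of $c$. For every ordered pair $i,j$ of nodes of $c$ such that some assignment contains $i$ but not $j$, we add an arc from $i$ to $j$ of weight
\[
\min\{e_c(x): i\in x,\ j\notin x\}.
\]
We also add arcs of prohibitively large weight from $(v,i+1)$ to $(v,i)$. None of these leaves an assignment. Let $\cut(x)$ be the total weight of the arcs leaving $x$.

\begin{lemma}\label{lem:cut}
Every assignment $x$ satisfies $e(x)\le\cut(x)\le O(1)\cdot e(x)$.
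\end{lemma}
\begin{proof}
A constraint $c$ has a bounded number of arcs, and each one that leaves $x$ has weight at most $e_c(x)$. This gives the upper bound.

For nodes $i\in x$ and $j\notin x$ of $c$, let $x^{ij}$ attain the minimum that defines the weight of the arc from $i$ to $j$. On the nodes of $c$ we have $x=\bigcup_i\bigcap_j x^{ij}$. A nonnegative submodular function is subadditive under both union and intersection. Hence $e_c(x)\le\sum_{i,j}e_c(x^{ij})$, and summing over $c$ gives the lower bound.
\qed
\end{proof}

\begin{theorem}\label{thm:approx}
Let $\Gamma$ be conservative and easy. Given an instance with $n\ge2$ variables and assignments $\alpha,\beta$, one can find in polynomial time a sequence from $\alpha$ to $\beta$ of length $O(n)$ and height $O(\log^2n)\cdot\barr(\alpha,\beta)$.
\end{theorem}
\begin{proof}
Let $B=\barr(\alpha,\beta)$. We connect $\alpha\cap\beta$ to $\beta$; the connection to $\alpha$ is symmetric. A recursive call receives assignments $x,y$ with $\alpha\cap\beta\subseteq x\subseteq y\subseteq\beta$ and has to connect them. Let $U=y\setminus x$. The \emph{inner weight} of a set $W\subseteq U$ is the weight of the arcs from $W$ to $U\setminus W$.

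Consider the intersections of $U$ with the members of a sequence of height $B$ from $\alpha$ to $\beta$. They start with $\emptyset$ and end with $U$, and consecutive ones differ only in bits of one variable. By Lemma~\ref{lem:cut}, all of them have inner weight $O(B)$. The union of any of them with $x$ is an assignment.

If $|U|<6d$, we use exhaustive search to find a sequence of assignments $x\cup W$ from $x$ to $y$, without repetitions, that minimizes the largest inner weight of $W$. This weight is $O(B)$, and the sequence has bounded length.

If $|U|\ge6d$, then one of the intersections has between $|U|/3$ and $2|U|/3$ elements. The balanced cut algorithm, run on the digraph induced by $U$, therefore finds a set $W$ of inner weight $O(\log n)\cdot B$ with $\rho|U|\le|W|\le(1-\rho)|U|$. It cuts no prohibitive arc, so $z=x\cup W$ is an assignment. We recurse on $x,z$ and on $z,y$.

The recursion has depth $O(\log n)$ and $O(n)$ leaves. An arc that leaves $x\cup W$ either leaves $x$, or leaves $y$, or goes from $W$ to $U\setminus W$. An arc that leaves $\alpha\cap\beta$ leaves $\alpha$ or $\beta$. By induction, every arc leaving a member of the final sequence leaves $\alpha$ or $\beta$, or contributes to the inner weight of one of the $O(\log n)$ sets $W$ that led to this member. Since $e(\alpha),e(\beta)\le B$, Lemma~\ref{lem:cut} bounds the height by $O(\log^2n)\cdot B$.
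\qed
\end{proof}

\section{Concluding remarks}

In this paper, we related the reconfiguration of finite-valued constraint problems to their optimization. For every core, the same condition determines whether the optimum can be computed by linear programming and whether nearly optimal reconfiguration sequences of polynomial length exist. For conservative languages, it also determines whether the exact problem is in NP (unless $\mathrm{NP}=\mathrm{PSPACE}$) and whether the barrier has a polynomial-time polylogarithmic approximation (unless $\mathrm{P}=\mathrm{PSPACE}$). This does not conflict with the hardness of shortest path reconfiguration. Shortest paths are easy to find because their constraints are arranged along a path, and not because of the language in which these constraints are written.

Two questions remain open for easy cores that are not conservative. First, can the polylogarithmic factor in Theorem~\ref{thm:short} be replaced by a constant, or removed? Second, can a sequence with the guarantee of that theorem be found in polynomial time? Our proof starts from an optimal sequence and gives no algorithm.

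It would also be interesting to allow infinite costs. The correspondence cannot then hold in both directions, as the example of 3-colorings shows. We do not know whether polynomial-time optimization still implies the existence of short sequences of nearly optimal height.

\end{document}
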